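\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\QMod}{\mathrm{QMod}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
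\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{expl}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Gromov--Witten Invariants of Dolgachev Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oberdieck and Pixton predicted that the Gromov--Witten series of an elliptic fibration without a section are quasi-modular for some congruence subgroup and satisfy a holomorphic anomaly equation. We prove this for the descendant invariants of all relatively minimal elliptic surfaces with $p_g=b_1=0$, in every genus and for arbitrary multiple fibers. The series are $E_8$ quasi-Jacobi forms of pure weight for $\Gamma_0(N)$, where $N$ is the lowest degree of a multisection. This group is optimal unless the surface is rational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}

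\subsubsection{Dolgachev surfaces}
Let $S\to\PP^1$ be a relatively minimal genus one fibration on a smooth projective complex surface with $p_g=b_1=0$. Let $m_1,\dots,m_r\geqslant 2$ be the multiplicities of its multiple fibers and let $F$ be the fiber class. We set
$$N=\mathrm{lcm}(m_1,\dots,m_r),\qquad f=F/N\in H^2(S,\QQ).$$
The integer $N$ is the lowest degree of a multisection. The surface is rational if $r\leqslant 1$, an Enriques surface if the multiplicities are $(2,2)$, and of Kodaira dimension one otherwise. We call all of these \emph{Dolgachev surfaces}.

Among relatively minimal elliptic surfaces of positive Euler number, only these have non-zero Gromov--Witten (GW) invariants in classes dominating the base. The others carry a holomorphic $2$-form vanishing only on fibers, and the invariants localize there \cite{LP}.

\subsubsection{Modularity for elliptic fibrations}
For an elliptic fibration with a section and integral fibers, G.~Oberdieck and A.~Pixton \cite{OP1,OP2} conjecture that the GW-invariants of fixed degree over the base form quasi-Jacobi forms for $SL_2(\ZZ)$. They also conjecture a \emph{holomorphic anomaly equation}, which computes the failure of modularity recursively. They prove both statements for trivial fibrations, and for the numerical invariants of the rational elliptic surface.

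Without a section, they predict the same properties with $\Gamma(N)$ in place of $SL_2(\ZZ)$. They suggest that the right group may be $\Gamma_1(N)$, and leave its determination open \cite[Section 0.7]{OP1}. For Calabi--Yau threefolds, the prediction was made precise by C.~Cota, A.~Klemm and T.~Schimannek \cite{CKS}; see also \cite{PS}. Among Dolgachev surfaces, the rational ones deform to the rational elliptic surface, and Oberdieck settled the Enriques case $N=2$ \cite[Theorem 4.3]{Ob}. To our knowledge, no case of Kodaira dimension one was known.

\subsubsection{Degenerations and graph sums}
When an elliptic curve degenerates to a cycle of rational curves, its GW-classes become sums over graphs of double ramification cycles. These sums are constant terms of elliptic functions in several variables, hence quasi-modular \cite{GM,OP1}. T.~Blomme \cite{Bl} used such degenerations with a monodromy of order $2,3,4$ or $6$ around the cycle. He obtained quasi-modularity of that level for bielliptic surfaces with point insertions. We need a version with arbitrary order and descendants, together with the exact weight and the anomaly equation.

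\subsection{Results}

\subsubsection{The generating series}
Set $\ell=2$ if $N$ is even and the number of indices $i$ with $N/m_i$ odd is even. Set $\ell=1$ otherwise. In particular $\ell=1$ for two coprime multiplicities. In Section \ref{sec-degeneration} we construct a splitting
$$H^2(S,\QQ)=(\QQ f\oplus\QQ W)\overset{\perp}{\oplus}E_8(-1)_\QQ,\qquad W^2=0,\quad W\cdot f=1.$$
We define weights and an endomorphism $\sL$ of $H^*(S,\QQ)$ as follows:
\begin{equation}\label{eq-table}
\begin{array}{c|ccccc}
\gamma & 1 & f & \lambda\in E_8 & W & \pt\\ \hline
\wt(\gamma) & 0&0&1&2&2\\
\sL\gamma & 0&0&0&1&f
\end{array}
\end{equation}
Let $\sa=\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)$ be a monomial in descendants of these classes. We set $\wt(\sa)=\sum\wt(\gamma_i)$, and let $\sL$ act on monomials as the derivation $\tau_a(\gamma)\mapsto\tau_{a+1}(\sL\gamma)$. For $q=e^{2\pi i\tau}$, $z\in E_8\otimes\CC$ and $(n,k)\neq(0,0)$, we form the series of connected invariants
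\begin{equation}\label{eq-series}
\sF_{g,k}(\sa)=\sum_{\beta\cdot f=k}\langle\sa\rangle_{g,\beta}\,q^{W\cdot\beta}e^{2\pi i\,z\cdot\beta}.
\end{equation}

\subsubsection{Regularity of the generating series}
Let $\Delta$ be the modular discriminant and $G_2=-\frac1{24}+\sum\sigma_1(d)q^d$. Let $\sT$ be the anomaly operator of Section \ref{sec-forms}, normalized by $\sT G_2=1$.

\begin{theo}\label{theo-main}
Let $S$ be a Dolgachev surface.
\begin{enumerate}
\item[(i)] The series $\sF_{g,k}(\sa)$ is a finite sum of products
$$\Delta(\ell\tau)^{-\ell k/2}\,\phi(z,\ell\tau)\,h(\tau),$$
where $\phi$ is an $E_8$ quasi-Jacobi form of index $\ell k$ for $SL_2(\ZZ)$ and $h$ is a quasi-modular form for $\Gamma_0(N)$. Each product has weight $2g-2+\wt(\sa)$.
\item[(ii)] The following holomorphic anomaly equation holds:
\begin{equation}\label{eq-HAE}
\begin{split}
\sT\sF_{g,k}(\sa)={}&2\,\sF_{g-1,k}\big(\sa\,\tau_0(1)\tau_0(f)\big)-2\,\sF_{g,k}(\sL\sa)\\
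&+2\sum\sF_{g_1,k_1}\big(\sa_1\tau_0(1)\big)\,\sF_{g_2,k_2}\big(\sa_2\tau_0(f)\big).
\end{split}
\end{equation}
The sum is over the ordered splittings of $g$, of $k$ and of the set of markings.
\item[(iii)] If $r\geqslant2$, then $\sF_{1,0}(\tau_0(W))$ is not quasi-modular for any subgroup of $SL_2(\ZZ)$ strictly containing $\Gamma_0(N)$.
\end{enumerate}
\end{theo}

A Dolgachev surface has no non-constant map to an elliptic curve, so graph sums do not apply to it directly. The proof has three parts.
\begin{itemize}
\item Proposition \ref{prop-degeneration} degenerates $S$ to the union of a rational surface $R$ and a cyclic quotient $X$ of a product of curves. The surface $X$ is a fiber bundle over an elliptic curve, with monodromy of order $N$.
\item Theorem \ref{theo-X} proves quasi-modularity for $\Gamma_0(N)$, the weight formula and the anomaly equation for $X$, at the level of classes on $\Mbar_{g,n}$.
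\item Proposition \ref{prop-gluing} is a gluing formula involving only absolute invariants. It carries these properties over to $S$.
\end{itemize}

The method is effective. For multiplicities $(2,3)$, writing $E_4=\sum_{d\geqslant1}\sigma_3(d)q^d$, the genus $2$ invariants in the classes of degree $6$ over the base are given by
$$\sF_{2,1}=\frac{\Theta_{E_8}(z,\tau)}{\Delta(\tau)^{1/2}}\Big(E_4(q)+2E_4(q^2)+3E_4(q^3)-6E_4(q^6)\Big).$$

\subsection{Possible directions}

\subsubsection{Cycle-valued statements}
The prediction of \cite{OP1} concerns cycles, whereas Theorem \ref{theo-main} concerns descendant invariants. A cycle-valued version would first require one for the rational elliptic surface, which \cite{OP2} treats numerically.

\subsubsection{Other fibrations}
Among surfaces of Euler number zero, we only treat cyclic quotients. We do not address higher dimensions. Free cyclic quotients of Schoen threefolds are natural next cases.

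\subsection{Organization of the paper}
Section \ref{sec-degeneration} constructs the degeneration. Section \ref{sec-GW} fixes notation and states the known results that we use. Section \ref{sec-computation} computes the invariants of $X$ and of $S$. Section \ref{sec-regularity} proves Theorem \ref{theo-main} and ends with examples.

\section{Dolgachev surfaces and their degenerations}\label{sec-degeneration}

Two Dolgachev surfaces with the same multiplicities are deformation equivalent through elliptic surfaces \cite[Chapter I, \S7]{FM}. It is thus enough to degenerate one surface for each choice of $m_1,\dots,m_r$. We assume $r\geqslant1$, since the case $r=0$ is in \cite{OP2}.

\subsection{The pieces}

\begin{lem}
There are positive integers $n_i$ prime to $N$ such that the numbers $c_i=n_iN/m_i$ and $c=\sum c_i$ satisfy $\gcd(c,N)=\ell$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem, we may treat each prime $p\mid N$ separately. Choose $j$ with $p\nmid N/m_j$, and take $n_i=1$ for $i\neq j$. If $p$ is odd, one of the values $n_j=1,2$ gives $p\nmid c$. If $p=2$, then $c$ has the parity of the number of odd $N/m_i$. When this number is even, one of the values $n_j=1,3$ gives $c\equiv2\bmod4$.
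\end{proof}

Set $m=N/\ell$ and choose distinct $b_1,\dots,b_r\in\CC$. Let $C$ be the smooth projective curve with equation
\begin{equation}\label{eq-cover}
s^N=\prod_i(y-b_i)^{c_i}.
\end{equation}
It is a connected $\mu_N$-cover of $\PP^1$, with ramification index $m_i$ over $b_i$ and $m$ over $\infty$. Let $\mu_N$ act faithfully by translations on an elliptic curve $\widetilde E$, and set
$$X=(C\times\widetilde E)/\mu_N,\qquad E=\widetilde E/\mu_N.$$
The surface $X$ is a $C$-bundle over $E$. It also has a genus one fibration over $C/\mu_N=\PP^1$. The fiber over $\infty$ is $mD$, where $D=\widetilde E/\mu_m$ has degree $\ell$ over $E$.

\subsection{Construction of the degeneration}
The following is an algebraic form of a fiber sum familiar from knot surgery \cite{FS}.

\begin{prop}\label{prop-degeneration}
There is a projective family of surfaces with smooth total space whose general fiber is a Dolgachev surface with multiplicities $m_1,\dots,m_r$, and whose central fiber is a transverse union $R\cup_DX$. Here $R$ is a rational surface with $K_R=-D$ and $D^2=0$.
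\end{prop}

\begin{proof}
\textbf{Step 1: the base and its cover.}
Let $J\to\PP^1$ be a general rational elliptic surface with a section. Choose the coordinate $x$ so that $J$ is smooth over $U=\{|x|<2\}$. Write $J_x=\CC^*/\epsilon(x)^\ZZ$ for $x\in U$. Then $\mu_N\subset\CC^*$ acts on $J|_U$ by translations, and we take $\widetilde E=J_0$.

For $t$ in a small disc, let $\mathcal B$ be the closure of the locus $x=t^my$, with $x\in U$ and $y\in\PP^1$. Let $\widetilde{\mathcal B}$ be its normalized cover defined by \eqref{eq-cover}. Near the node of the central fiber, $\mathcal B$ is given by $xy'=t^m$ with $y'=1/y$, and \eqref{eq-cover} reads $s^N=(y')^{-c}$ up to a unit. Since $\gcd(c,N)=\ell$, the cover consists there of $\ell$ copies of $vv'=t$, with $x=v^m$ and $y'=(v')^m$. Hence $\widetilde{\mathcal B}$ is smooth, and its central fiber is $C$ with $\ell$ discs attached.

\textbf{Step 2: the family.}
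The diagonal action of $\mu_N$ on $\widetilde{\mathcal B}\times_UJ$ is free, so the quotient is smooth. Over the annulus $1<|x|<2$, the function $s'=t^{c/\ell}s$ is a unit, because $(s')^N=\prod(x-t^mb_i)^{c_i}$. Dividing the coordinate on $\CC^*$ by $s'$ identifies the quotient over this annulus with the constant family $J$. We use this identification to glue it to the constant family $J$ over $|x|>1$.

For $t\neq0$ we get a relatively minimal elliptic surface with twelve nodal fibers and with fibers of multiplicity $m_i$ at $x=t^mb_i$. This is a Dolgachev surface. For $t=0$ we get $R\cup_DX$, where $R$ has twelve nodal fibers and has fiber $mD$ over $x=0$. The canonical bundle formula gives $K_R=-D$. As $b_1(R)=0$, the surface $R$ is rational.

\textbf{Step 3: projectivity.}
Choose ample line bundles on $R$ and $X$ with the same degree on $D$. Since $\mathrm{Pic}^0(E)\to\mathrm{Pic}^0(D)$ is onto, we can twist the second so that they glue. We have $p_g(R)=p_g(X)=0$, and $H^1(\mathcal O_X)\to H^1(\mathcal O_D)$ is onto. Thus $H^2(\mathcal O_{R\cup X})=0$, and the glued bundle extends to a relatively ample one. Artin approximation in the Hilbert scheme then allows us to replace the disc by an algebraic curve.
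\end{proof}

\subsection{Cohomology classes}\label{sec-classes}
Besides $R$ and $X$, we need the surface $P=\PP^1\times D$, in which we identify $D$ with a fiber over $\PP^1$. On all three we set $f=[D]/\ell$, and we define a class $W$ with $W^2=0$ and $W\cdot f=1$.
\begin{itemize}
\item On $X$, the class $W$ is that of a fiber $C$. We have $H^*(X)=\langle1,f\rangle\otimes H^*(E)$, and $f$ restricts to the point class of $C$.
\item On $P$, the class $W$ is $\ell$ times that of a fiber $\PP^1$.
\item The surface $R$ is a blow-up of $\PP^2$ in nine points. It deforms to a rational elliptic surface with fiber class $[D]$ and a section $B$. We set $W=\ell(B+\frac12[D])$. The orthogonal complement of $B$ and $[D]$ is $E_8(-1)$.
\end{itemize}
A pair of classes on $R$ and $X$ that agree on $D$ extends to the family. The pair $(W,W)$ defines the class $W$ on $S$. The pairs $(f,0)$, $(\pt,0)$ and $(\lambda,0)$ with $\lambda\in E_8$ give $f$, $\pt$ and the lattice $E_8(-1)$ on $S$. Since $b_2(S)=10$, we obtain the splitting used in the introduction.

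\section{Gromov--Witten invariants and modular forms}\label{sec-GW}

\subsection{Quasi-modular and quasi-Jacobi forms}\label{sec-forms}
We follow \cite[Section 1]{OP2}. Let $\nu=1/(8\pi\,\mathrm{Im}\,\tau)$. A quasi-modular form of weight $j$ for $\Gamma_0(N)$ is the constant term of a polynomial in $\nu$ that transforms with weight $j$ and has holomorphic coefficients of moderate growth. This polynomial is its \emph{completion}. The growth condition holds as soon as the Fourier coefficients of the constant term grow polynomially. We write $\QMod$ for the graded ring of these forms. Taking the coefficient of $\nu$ in the completion defines a derivation $\sT$, and
\begin{equation}\label{eq-sl2}
[\sT,q\partial_q]=-2j\quad\text{in weight }j.
\end{equation}

A quasi-Jacobi form is likewise the constant term of a polynomial in $\nu$ and $\mathrm{Im}\,z/\mathrm{Im}\,\tau$ that transforms as a weak Jacobi form. For $k\in\frac1\ell\ZZ_{\geqslant0}$, let $\sJ_k$ be the span of all products of the shape in Theorem \ref{theo-main}(i). Their completions transform under a finite index subgroup of the Jacobi group, and are therefore determined by their constant terms. So $\sT$ is a derivation of the ring $\bigoplus_k\sJ_k$. As $\nu(\ell\tau)=\nu(\tau)/\ell$, we have
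\begin{equation}\label{eq-rescale}
\sT\big(\phi(z,\ell\tau)\big)=\tfrac1\ell(\sT\phi)(z,\ell\tau).
\end{equation}

\subsection{The rational and ruled pieces}
Formula \eqref{eq-series} defines series $\sF^V_{g,k}$ for $V=S,R,X,P$, with no variable $z$ for $X$ and $P$. Unstable invariants of degree zero are zero. Table \eqref{eq-table} applies to each surface. On $X$ and $P$ we let $\sL$ vanish on odd cohomology. We also allow insertions from $H^3$, which have weight $1$ and follow the usual sign rule.

\begin{defi}
The surface $V$ is \emph{modular} if its series satisfy \eqref{eq-HAE} and each $\sF^V_{g,k}(\sa)$ is homogeneous of weight $2g-2+\wt(\sa)$. Here the series are required to lie in $\sJ_k$ for $V=S,R$, and in $\QMod$ for $V=X,P$.
\end{defi}

\begin{prop}[Oberdieck--Pixton]\label{prop-OP}
The surfaces $R$ and $P$ are modular. So is $X$ if $C\simeq\PP^1$.
\end{prop}

\begin{proof}
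Use first the classes $[D]$ and $W/\ell$ in place of $f$ and $W$. The statement then holds with $N=\ell=1$. For $P$ this is \cite[Corollaries 1 and 2]{OP1}. For $R$ it is the theorem of \cite[Section 5.3]{OP2}, with the weight computed in \cite[Section 3]{OP2}. The cotangent line classes in those papers come from stable maps to the base. They give the same integrals as ours, because the genus $0$ virtual classes in non-zero vertical degree vanish.

Returning to $f$ and $W$ replaces $\tau$ by $\ell\tau$ and divides $\tau_0([D])$ and $\sL$ by $\ell$. By \eqref{eq-rescale}, this preserves \eqref{eq-HAE}.

If $C\simeq\PP^1$, then $X=\PP(\mathcal O\oplus\mathcal L)$ for a torsion line bundle $\mathcal L$ on $E$. It deforms to $\PP^1\times E$, and \cite{OP1} applies again.
\end{proof}

\subsection{Double ramification cycles}
For $a\in\ZZ^n$ with sum zero, let $\DR_g(a)\in H^{2g}(\Mbar_{g,n})$ be the double ramification cycle. It is a polynomial in $a$. This result of Pixton and Zagier rests on the formula of \cite{JPPZ}; see \cite{Sp} for a proof.

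Let $\Gamma$ be a stable graph, with gluing map $\xi_\Gamma$, whose edges are oriented and have weights $w_e\geqslant1$. We give the entry $w_e$ to the tail of $e$, the entry $-w_e$ to its head, and the entry $a_i$ to the $i$th leg. The graph is \emph{$a$-balanced} if the entries at each vertex $v$ add up to zero. They then define a cycle $\DR_v$.

We use the splitting formula of \cite{BSSZ}. If $a_i,a_j\neq0$, then
\begin{equation}\label{eq-BSSZ}
(a_i\psi_i-a_j\psi_j)\DR_g(a)=\sum_\Gamma\pm\frac{\prod_ew_e}{|\Aut\Gamma|}\,\xi_{\Gamma*}(\DR_v\boxtimes\DR_{v'}).
\end{equation}
The sum is over $a$-balanced stable graphs with two vertices, $v$ carrying $i$ and $v'$ carrying $j$. Either all edges go from $v'$ to $v$ and the sign is $+$, or all go from $v$ to $v'$ and the sign is $-$.

\section{Computation of the GW-invariants}\label{sec-computation}

\subsection{Diagrams for the cyclic quotient}
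Assume that $C$ has positive genus. Let $\Omega_g$ and $\cC_g$ be the GW-classes of $C$ and of $X$ in $H^*(\Mbar_{g,n})$. We sum them over all degrees, with coefficients $Q^{\deg}$ for $C$ and $Q^{f\cdot\beta}q^{W\cdot\beta}$ for $X$. All statements are meant coefficientwise in $Q$. Let $\sigma$ be the action on $H^*(C)$ of a generator of $\mu_N$, and let $\delta\in H^*(C)^{\otimes2}$ be the diagonal class.

Even insertions of $X$ are described by a subset $I\subset\{1,\dots,n\}$ and classes $\bar\gamma_i\in\{1,f\}$. We put $\gamma_i=\bar\gamma_iW$ for $i\in I$ and $\gamma_i=\bar\gamma_i$ otherwise. Fix a total order $<$ on $I$. The next definition adapts the pearl diagrams of \cite{Bl}.

\begin{defi}
A \emph{diagram} is a connected stable graph of genus $g$ with $n$ legs, each vertex of which carries exactly one leg from $I$. We label the vertices by these legs. Each edge has an orientation, a weight $w_e\geqslant1$ and a height $h_e\geqslant0$. An edge from $i$ to $j$ may have height $0$ only if $i<j$.
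\end{defi}

For $a\in\ZZ^n$ with sum zero, we set
\begin{equation}\label{eq-diagrams}
\cD^<(a)=\sum_\Gamma\frac{\prod_ew_eq^{w_eh_e}}{|\Aut\Gamma|}\;\xi_{\Gamma*}\prod_v\DR_v\cdot\Omega_{g(v)},
\end{equation}
where $\Gamma$ runs over the $a$-balanced diagrams. The classes $\Omega_{g(v)}$ are evaluated on $\bar\gamma_i$ at the legs and on $(1\otimes\sigma^{h_e})\delta$ at the edges. Balancing bounds every weight by $\sum w_eh_e+\sum|a_i|$, so each coefficient is a finite sum.

\begin{prop}\label{prop-diagrams}
For every order on $I$, we have $\cC_g(\gamma_1,\dots,\gamma_n)=\cD^<(0)$. In particular this class vanishes when $I$ is empty.
\end{prop}

\begin{proof}
The modular curve $Y_1(N)$ is connected. We may thus take $X=(C\times\CC^*)/\ZZ$, where the generator acts by the chosen automorphism on $C$ and by a dilation on $\CC^*$. As in \cite[Section 2.4]{Bl}, we degenerate $E$ to a cycle of an even number of rational curves. Then $X$ degenerates to a cycle of copies of $C\times\PP^1$, in which one gluing is twisted by $\sigma$. We specialize the factors $W$ of the insertions to fibers $C\times\{\pt\}$ in distinct components. We place them in the order $<$, starting from the twisted gluing.

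Apply the degeneration formula \cite{Li}, and consider a connected relative map to one copy of $C\times\PP^1$. Suppose first that its genus and number of special points are in the stable range. By the product formula \cite{LQ}, its class is the product of $\Omega$ with a relative class of $(\PP^1,0,\infty)$. With one point insertion, the latter is the double ramification cycle. With none it vanishes, since the virtual class is pulled back from the rubber space along fibers of dimension one.

Outside the stable range, the map is constant in $C$, which has no rational curve. It is then an unmarked cover of $\PP^1$, totally ramified of some degree $w$, and contributes $1/w$. A chain of such covers forms an edge. Together with the factors $w$ at its nodes, it contributes $w$. If it crosses the twisted gluing $h$ times, it carries the class $(1\otimes\sigma^h)\delta$ and adds $wh$ to $W\cdot\beta$. This gives \eqref{eq-diagrams}.
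\end{proof}

\subsection{A gluing formula with absolute invariants}\label{sec-gluing}
The classes $1$ and $W$ do not vanish on $D$, so we treat their descendants by a generating series. Let
$$\mathsf t=\sum_{a\geqslant0}\big(s_a\tau_a(1)+t_a\tau_a(W)\big).$$
Fix an integer $k\geqslant0$. Let $Z^V(\sa)$ be the analog of \eqref{eq-series} for disconnected domains, with insertion $\sa\,e^{\mathsf t}$ and with a factor $u^{2g-2}$. We exclude unmarked components with $\beta\cdot f=0$. Each coefficient of $Z^V(\sa)$ is then a finite sum of products of the series $\sF^V$. We give $u$, $s_a$ and $t_a$ the weights $-1$, $0$ and $-2$. If $V$ is modular, $Z^V(\sa)$ is homogeneous of weight $\wt(\sa)$.

Let $\eta=\{(\eta_i,\theta_i)\}$ run over the partitions of $\ell k$ weighted by a standard basis of $H^*(D)$, with no repeated odd part. If $\iota$ is the inclusion of $D$ in $R$, $X$ or $P$, we set
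$$\sfb_\eta=\prod_i\tau_{\eta_i-1}(\iota_*\theta_i).$$
Note that $\wt(\iota_*\theta)$ is the real degree $|\theta|$. We define a row, a matrix and a column by
$$\br(\sa)_\eta=Z^R(\sa\,\sfb_\eta),\qquad M_{\eta\eta'}=Z^P(\sfb_\eta\sfb_{\eta'}),\qquad\bc_\eta=Z^X(\sfb_\eta).$$

The corresponding relative invariants of $(V,D)$ form a vector $\sv_V(\sa)$ indexed by weighted partitions. The degeneration formula \cite{Li} pairs such vectors by a non-degenerate bilinear form. The normal bundle of $D$ has degree zero in $R$, $X$ and $P$, so its projective completion deforms to $P$. Degenerating to the normal cone and writing $\sv_\eta=\sv_P(\sfb_\eta)$, we get
\begin{equation}\label{eq-pairings}
\br(\sa)_\eta=(\sv_R(\sa),\sv_\eta),\qquad M_{\eta\eta'}=(\sv_\eta,\sv_{\eta'}),\qquad\bc_\eta=(\sv_\eta,\sv_X).
\end{equation}

\begin{lem}\label{lem-invertible}
The matrix $M$ is invertible over $\QMod[u^{\pm1}][[s_a,t_a]]$.
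\end{lem}

\begin{proof}
We may set $\mathsf t=0$. The dimension constraint forces $2g-2=\sum(|\theta_i|-2)$ in $M_{\eta\eta'}$, where the sum is over the parts of both partitions. By Proposition \ref{prop-OP}, this entry is $u^{2g-2}$ times a form of weight $2\sum(|\theta_i|-1)$. Poincar\'e duality permutes the weighted partitions and changes the sign of $\sum(|\theta_i|-1)$. Therefore $\det M$ is a power of $u$ times a form of weight zero, and it does not depend on $q$.

It remains to see that the $\sv_\eta$ are independent at $q=0$. This is the triangularity of Maulik and Pandharipande \cite[proof of Theorem 2]{MP}, which we recall in our case. Consider a non-zero term in the coordinate of $\sv_\eta$ whose relative condition is Poincar\'e dual to $\mu$. Each connected component maps to a fiber $\PP^1$. The classes of $D$ attached to it must therefore multiply to a point class. Constant components contribute zero, because $D^2=0$ and $\lambda_g^2=0$ for $g>0$. We get three successive inequalities.
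\begin{itemize}
\item The total degree of the classes in $\eta$ is at most that in $\mu$. Equality means that each component has a single contact point.
\item In that case, a component of genus $g$ and degree $d$ satisfies $\sum(\eta_i-1)=d-1+g$, the sum being over its markings. So $\eta$ has at most as many parts as $\mu$. Equality means that all components have genus $0$.
\item In that case, $\mu$ arises from $\eta$ by grouping parts, adding the numbers $\eta_i-1$ and multiplying the classes. Unless $\mu=\eta$, it has fewer parts different from $(1,1)$.
\end{itemize}
Finally, a genus $0$ component with $j$ markings contributes $d^{j-2}/\prod(\eta_i-1)!>0$. The diagonal entries are thus non-zero.
\end{proof}

\begin{prop}\label{prop-gluing}
For any monomial $\sa$ in descendants of $f$, $\pt$ and $E_8$, we have
$$Z^S(\sa)=\br(\sa)\,M^{-1}\bc.$$
\end{prop}

\begin{proof}
Use the degeneration of Proposition \ref{prop-degeneration} and the extensions of Section \ref{sec-classes}. They give $Z^S(\sa)=(\sv_R(\sa),\sv_X)$. By Lemma \ref{lem-invertible} the $\sv_\eta$ form a basis. By \eqref{eq-pairings}, the coordinates of $\sv_X$ in this basis are $M^{-1}\bc$.
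\end{proof}

\section{Regularity of the generating series}\label{sec-regularity}

\subsection{Constant terms of elliptic functions}

\subsubsection{Regularized integrals}
We call a meromorphic function $\Psi((x_i)_{i\in I};\tau)$ \emph{elliptic} if it depends only on the differences $x_i-x_j$, is periodic in each variable under $2\pi i(\ZZ+\ZZ\tau)$, and has poles only where some $x_i-x_j$ is a period. For each order on $I$, it has a Fourier expansion in the domain
\begin{equation}\label{eq-domain}
|q|<|e^{x_i-x_j}|<1\quad\text{for }i<j.
\end{equation}
Let $[\Psi]$ be the average of the constant terms of these expansions over all orders. We write $\mathsf R_{ij}\Psi=\Res_{x_i=x_j}(x_i-x_j)\Psi\,dx_i$.

\begin{prop}[Li--Zhou]\label{prop-LZ}
Let $\widehat\Psi=\Psi_0+\nu\Psi_1+\cdots$ be a polynomial in $\nu$ with elliptic coefficients. Assume that it transforms with weight $p$ under $(x,\tau)\mapsto\big(\frac{x}{c\tau+d},\frac{a\tau+b}{c\tau+d}\big)$ for all matrices in $\Gamma_0(N)$. Assume also that the coefficients of $[\Psi_0]$ grow polynomially. Then $[\Psi_0]\in\QMod$ has weight $p$, and
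$$\sT[\Psi_0]=[\Psi_1]-2\sum_{\{i,j\}\subset I}[\mathsf R_{ij}\Psi_0].$$
\end{prop}

\begin{proof}
S.~Li and J.~Zhou \cite{LZ1} define a regularized integral $\mathcal I(\Psi)$ over a power of the elliptic curve, for the flat measure of mass one. It is a polynomial in $\nu$ with constant term $[\Psi]$, by \cite[Theorem 3.4]{LZ1}. In our normalization, \cite[Theorem 1.1]{LZ2} states that
$$\partial_\nu\mathcal I(\Psi)=-2\sum_{\{i,j\}}\mathcal I(\mathsf R_{ij}\Psi).$$
These identities hold on each elliptic curve and are linear in $\Psi$. They thus allow any holomorphic dependence on $\tau$. The integral does not depend on a basis of the lattice, so $\mathcal I(\widehat\Psi)$ transforms with weight $p$. It is therefore the completion of $[\Psi_0]$, and we read off its coefficient of $\nu$.
\end{proof}

\subsubsection{Propagators}
For $\zeta\in\mu_N$, we set
$$\sP_\zeta(x;\tau)=\sum_{h\in\ZZ}\zeta^h\frac{q^he^x}{(1-q^he^x)^2}.$$
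For $|q|<|e^x|<1$, it has the expansion
\begin{equation}\label{eq-propagator}
\sP_\zeta=\sum_{w\geqslant1,\,h\geqslant0}w\,\zeta^hq^{wh}e^{wx}+\sum_{w\geqslant1,\,h\geqslant1}w\,\zeta^{-h}q^{wh}e^{-wx}.
\end{equation}
The function $\sP_\zeta$ is $2\pi i$-periodic and has principal part $x^{-2}$ at the origin. It satisfies
$$\sP_\zeta(x+2\pi i\tau)=\zeta^{-1}\sP_\zeta(x),\qquad\sP_\zeta(-x)=\sP_{\zeta^{-1}}(x).$$
We have $\sP_1=\wp+2G_2$, where $\wp$ is the Weierstrass function of the period lattice. We put $\widehat\sP_1=\sP_1+2\nu$, and $\widehat\sP_\zeta=\sP_\zeta$ for $\zeta\neq1$.

\begin{lem}\label{lem-propagator}
For $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)$, we have
$$(c\tau+d)^{-2}\,\widehat\sP_\zeta\Big(\frac x{c\tau+d};\frac{a\tau+b}{c\tau+d}\Big)=\widehat\sP_{\zeta^d}(x;\tau).$$
\end{lem}

\begin{proof}
For $\zeta=1$, this is the modularity of $\wp$ and of $G_2+\nu$. Let $\zeta\neq1$. Translation by $2\pi i$ multiplies the left-hand side by $\zeta^c=1$, and translation by $2\pi i\tau$ multiplies it by $\zeta^{-d}$. Both sides have the same principal parts. Their difference is thus a holomorphic section of a non-trivial line bundle of degree zero, so it vanishes.
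\end{proof}

\subsection{The cyclic quotient}
Assume again that $C$ has positive genus. Let $\delta_1=1\otimes f+f\otimes1$. For $\gamma=\gamma_1\otimes\cdots\otimes\gamma_n$, we set
\begin{equation}\label{eq-Cprime}
\begin{split}
\cC'_g(\gamma)={}&\xi_*\cC_{g-1}(\gamma\otimes\delta_1)+\sum\xi_*(\cC_{g_1}\boxtimes\cC_{g_2})(\gamma\otimes\delta_1)\\
&-2\sum_i\psi_i\,\cC_g(\gamma_1,\dots,\sL\gamma_i,\dots,\gamma_n).
\end{split}
\end{equation}
The maps $\xi$ glue the two points carrying $\delta_1$. The first sum is over the ordered stable splittings of the genus and the markings.

\begin{theo}\label{theo-X}
Let the $\gamma_i$ be among $1,f,W,\pt$ or in $H^3(X)$. Then $\cC_g(\gamma)$ lies in $H^*(\Mbar_{g,n})\otimes\QMod$ and has weight $2g-2+\sum\wt(\gamma_i)$. Moreover $\sT\cC_g(\gamma)=\cC'_g(\gamma)$.
\end{theo}

The outline of Steps 1 to 4 below follows the untwisted case \cite{OP1}. Formula \eqref{eq-BSSZ} serves to exchange two vertices, as in \cite{BR}. Reaching odd classes through nodes, in Step 5, is an idea of \cite{ABPZ}.

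\begin{proof}
In Steps 1 to 4 the insertions are even. We may assume $I\neq\emptyset$, since otherwise $\cC_g(\gamma)$ and $\cC'_g(\gamma)$ vanish by Proposition \ref{prop-diagrams}.

\medskip
\textbf{Step 1: quasi-modularity.}
Consider the series
$$\Phi=\sum_a\cD^<(a)\,e^{-\sum a_ix_i},$$
where $a$ runs over the vectors with sum zero supported on $I$. Write $\delta=\sum_\zeta\delta_\zeta$, with $(1\otimes\sigma)\delta_\zeta=\zeta\delta_\zeta$. Since $C/\mu_N=\PP^1$, the term for $\zeta=1$ is the class $\delta_1$ above.

At the vertex $i$, balancing determines $a_i$. So $\DR_i$ is a polynomial in the entries of the half-edges, which are now unconstrained. Expand it into monomials, choose one $\delta_\zeta$ for each edge, and sum over orientations, weights and heights. By \eqref{eq-propagator}, an edge between $i<j$ gives a derivative $\sP^{(p)}_\zeta(x_i-x_j)$. A loop gives a Taylor coefficient at $0$ of $\sP_\zeta(x)-e^x/(1-e^x)^2$. This is a Laurent coefficient of $\sP_\zeta$ plus a constant.

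Hence $\Phi$ is a finite sum of products of these functions, with coefficients in $H^*(\Mbar_{g,n})$. As $\sP_\zeta(-x)=\sP_{\zeta^{-1}}(x)$, the resulting meromorphic function does not depend on the order.

Translating $x_i$ by $2\pi i\tau$ multiplies a term by the product of the eigenvalues of $\sigma$ on the half-edges at $i$. The classes $\Omega$ and $\bar\gamma_j$ are $\sigma$-invariant, so the term vanishes unless this product is $1$. Thus every term is elliptic.

Let $\widehat\Phi=\Phi+\nu\Phi_1+\cdots$ be obtained by replacing each $\sP_\zeta$ by $\widehat\sP_\zeta$. By Lemma \ref{lem-propagator}, a matrix in $\Gamma_0(N)$ transforms each term with a definite weight, while replacing every $\zeta$ by $\zeta^d$. This replacement does not change the coefficient of the term. Indeed, $\sigma$ is rational, so its eigenspaces for $\zeta$ and $\zeta^d$ have the same dimension. Some element of $\mathrm{Sp}(H^1(C,\CC))$ therefore maps each $\delta_\zeta$ to $\delta_{\zeta^d}$. By monodromy invariance and Zariski density, $\Omega$ is invariant under this group.

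So $\widehat\Phi$ is a finite sum of functions transforming with definite weights under $\Gamma_0(N)$. The coefficient of $q^d$ in a constant term only involves weights and heights at most $d$, so it grows polynomially. Proposition \ref{prop-diagrams} gives $\cC_g(\gamma)=[\Phi]$. By Proposition \ref{prop-LZ}, this class is quasi-modular, possibly of mixed weight, and
\begin{equation}\label{eq-TC}
\sT\cC_g(\gamma)=[\Phi_1]-2\sum_{\{i,j\}\subset I}[\mathsf R_{ij}\Phi].
\end{equation}

\medskip
\textbf{Step 2: the boundary terms.}
The variable $\nu$ only occurs for $\zeta=1$ and for monomials that do not involve the weight of the edge. This applies to loops as well. Hence $\Phi_1$ is twice the sum over graphs with one distinguished edge, which has entries $(0,0)$ and carries $\delta_1$. The factor $2$ amounts to ordering the two ends of this edge.

Cut the edge, and apply Proposition \ref{prop-diagrams} to the one or two resulting diagrams. We find that $[\Phi_1]$ is the first line of \eqref{eq-Cprime}. The splittings in which one side contains no element of $I$ do not arise, but they contribute zero to \eqref{eq-Cprime}.

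\medskip
\textbf{Step 3: the residue terms.}
Fix $i\neq j$ in $I$ and an order on $I\setminus\{i\}$. Let $<$ and $<'$ be its extensions placing $i$ just before and just after $j$. For an integer $p\neq0$, let $a$ have entries $a_i=p$, $a_j=-p$, and $0$ elsewhere. The two domains \eqref{eq-domain} are separated by the pole $x_i=x_j$. By the residue theorem, the constant term of
\begin{equation}\label{eq-residue}
\Res_{x_i=x_j}e^{p(x_i-x_j)}\Phi\,dx_i
\end{equation}
for the chosen order is $\cD^{<'}(a)-\cD^<(a)$.

Diagrams with no edge of height $0$ between $i$ and $j$ are allowed for both orders, and cancel in this difference. In the other diagrams, these edges all go from $j$ to $i$ for $<'$, and all go from $i$ to $j$ for $<$. Contract them. We get a diagram for $I\setminus\{i\}$ in which the leg $i$ lies on the vertex $j$. Any other edge between $i$ and $j$ has positive height and becomes a loop.

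The contracted edges carry the untwisted diagonal $\delta$. By the splitting axiom, the two classes $\Omega$ at their ends combine into the pull-back of the class $\Omega$ of the merged vertex. The remaining sum over the splittings of this vertex is the right-hand side of \eqref{eq-BSSZ}. Therefore
$$\cD^{<'}(a)-\cD^<(a)=p\,(\psi_i+\psi_j)\,\cD_{ij}(a).$$
Here $\cD_{ij}$ is the part of the sum \eqref{eq-diagrams} for $I\setminus\{i\}$ in which the leg $i$ lies on the vertex $j$.

Both \eqref{eq-residue} and the last expression are polynomial in $p$. Compare the linear terms and average over the orders on $I\setminus\{i\}$. We get
$$[\mathsf R_{ij}\Phi]=(\psi_i+\psi_j)\,\overline\cD_{ij},$$
where $\overline\cD_{ij}=\overline\cD_{ji}$ is the average of $\cD_{ij}(0)$. Proposition \ref{prop-diagrams}, applied to $I\setminus\{i\}$, gives
$$\sum_{j\in I\setminus\{i\}}\overline\cD_{ij}=\cC_g(\gamma_1,\dots,\sL\gamma_i,\dots,\gamma_n).$$
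So the last term of \eqref{eq-TC} is the second line of \eqref{eq-Cprime}, and $\sT\cC_g(\gamma)=\cC'_g(\gamma)$.

\medskip
\textbf{Step 4: the weight.}
Let $\pi$ forget an additional marking. The divisor axiom gives $q\partial_q\cC_g(\gamma)=\pi_*\cC_g(\gamma\otimes W)$. Hence
$$[\sT,q\partial_q]\,\cC_g(\gamma)=\pi_*\cC'_g(\gamma\otimes W)-q\partial_q\cC'_g(\gamma).$$
By the divisor axiom again, all terms cancel except the following multiples of $\cC_g(\gamma)$.
\begin{itemize}
\item A rational tail carrying only the markings $i$ and $n+1$ replaces $\gamma_i$ by $2\sL(W\gamma_i)$. These terms give $2(n-|I|)$.
\item The boundary divisor $\psi_i-\pi^*\psi_i$ replaces $\gamma_i$ by $-2W\sL\gamma_i$. These terms give $-2|I|$.
\item The term with $\psi_{n+1}$ gives $-2(2g-2+n)$.
\end{itemize}
The total is $-2(2g-2+2|I|)$. By \eqref{eq-sl2}, the class $\cC_g(\gamma)$ has pure weight $2g-2+2|I|$.

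\medskip
\textbf{Step 5: insertions from $H^3$.}
The monodromy over $Y_1(N)$ is Zariski dense in $SL(H^1(E))$, so $\cC$ and $\cC'$ are invariant under this group. It suffices to evaluate them on invariant tensors. On $H^3(X)=f\cdot H^1(E)$, these are spanned by products of copies of the symplectic tensor $\epsilon\in H^3(X)^{\otimes2}$. We argue by induction on the number of copies, for all $g$ and $n$ at once.

The operator $\sL$ is self-adjoint, kills $1$, and has associated bivector $\delta_1$. Thus $\cC'$ is the first-order variation of $\cC$ under Givental's action of the $R$-matrix $\exp(2\varepsilon\psi\sL)$, as observed in \cite[Section 0.7]{OP1}. This action preserves the splitting axioms \cite[Section 2]{PPZ}. Note also that $\cC'$ vanishes on $\Mbar_{0,3}$.

Let $\xi:\Mbar_{g,n+2}\times\Mbar_{0,3}\to\Mbar_{g+1,n+1}$ join the last two points by a rational bridge with one marking. The splitting axioms give
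$$\xi^*\cC_{g+1}(\gamma\otimes f)=\cC_g(\gamma\otimes\kappa),\qquad\xi^*\cC'_{g+1}(\gamma\otimes f)=\cC'_g(\gamma\otimes\kappa).$$
Here $\kappa=\pt\otimes f+f\otimes\pt\pm\epsilon$ is the push-forward of $f$ by the diagonal of $X$, and it has weight $2$. The theorem for $\gamma\otimes f$, $\gamma\otimes\pt\otimes f$ and $\gamma\otimes f\otimes\pt$ therefore implies it for $\gamma\otimes\epsilon$.
\end{proof}

\subsection{Dolgachev surfaces}

\begin{proof}[Proof of Theorem \ref{theo-main}(i) and (ii)]
We first check that $X$ is modular. If $C\simeq\PP^1$, this is Proposition \ref{prop-OP}. Otherwise $X$ has no rational curve, so the cotangent line classes are pulled back from $\Mbar_{g,n}$. We integrate Theorem \ref{theo-X} against them. For unstable $(g,n)$ the series and both sides of \eqref{eq-HAE} vanish. In the case $(1,0)$ this uses the divisor equation for $f$ and Proposition \ref{prop-diagrams}.

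\medskip
\textbf{Step 1: modularity.}
The entries of $\br(\sa)$ have coefficients in $\sJ_k$. Those of $\bc$ and of $M^{-1}$ have coefficients in $\QMod$, the latter by Lemma \ref{lem-invertible}. The entry $M_{\eta\eta'}$ has weight $\wt(\sfb_\eta)+\wt(\sfb_{\eta'})$, so the entries of $M^{-1}$ have the opposite weights. By Proposition \ref{prop-gluing}, $Z^S(\sa)$ has coefficients in $\sJ_k$ and has weight $\wt(\sa)$. Summing over $k$ and over the insertions, and taking the logarithm, we get (i).

\medskip
\textbf{Step 2: the anomaly equation.}
Let $\partial=\partial/\partial s_0$, and consider the derivation $\nabla=\sT+2\sum_at_a\,\partial/\partial s_{a+1}$. Equation \eqref{eq-HAE} for a surface $V$ is equivalent to its exponentiated form
\begin{equation}\label{eq-disconnected}
\nabla Z^V(\sa)+2Z^V(\sL\sa)=2u^2\,\partial Z^V\big(\sa\,\tau_0(f)\big).
\end{equation}
Excluding $(n,k)=(0,0)$ does no harm, since the right-hand side of \eqref{eq-HAE} then vanishes by the string equation.

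Define matrices $A$ and $B$ by expanding in the basis $(\sv_\eta)$:
$$\sv_P\big(\tau_0(f)\sfb_{\eta'}\big)=\sum_\eta\sv_\eta A_{\eta\eta'},\qquad\sv_P(\sL\sfb_{\eta'})=\sum_\eta\sv_\eta B_{\eta\eta'}.$$
When $P$ degenerates to two copies of itself, the class $f$ can be specialized to either one. This gives $MA=A^{\mathrm t}M$. Equation \eqref{eq-disconnected} for $R$, $P$ and $X$ now reads
\begin{align*}
\nabla\br(\sa)+2\br(\sL\sa)+2\br(\sa)B&=2u^2\partial\big(\br(\sa)A\big),\\
\nabla M+2B^{\mathrm t}M+2MB&=2u^2\partial(MA),\\
\nabla\bc+2B^{\mathrm t}\bc&=2u^2\partial(A^{\mathrm t}\bc).
\end{align*}
Set $\by=M^{-1}\bc$, so that $A^{\mathrm t}\bc=MA\by$. Substituting the last two equations in $M\nabla\by=\nabla\bc-(\nabla M)\by$, we find
$$\nabla\by=2B\by+2u^2A\,\partial\by.$$
Combined with the first equation, this gives
$$\nabla\big(\br(\sa)\by\big)+2\br(\sL\sa)\by=2u^2\partial\big(\br(\sa)A\by\big).$$
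We have $\br(\sa)A=\br(\sa\,\tau_0(f))$. By Proposition \ref{prop-gluing}, the last identity is \eqref{eq-disconnected} for $S$.
\end{proof}

\subsection{Explicit computations}

\begin{expl}\label{expl-fiber}
We compute $\sF_{1,0}(\tau_0(W))$ for $r\geqslant2$. For $k=0$, the gluing formula reads $\sF^S=\sF^R+\sF^X-\sF^P$. The series of $R$ and $P$ are multiples of $G_2(q^\ell)$ with constant term $-\frac1{24}c_1\cdot W$. They are thus $\ell G_2(q^\ell)$ and $2\ell G_2(q^\ell)$.

For $X$, a diagram is either a vertex of genus $1$ or a vertex of genus $0$ with a loop. By the Lefschetz formula, their sum is
$$-\frac{\chi(C)}{24}+\sum_{w,h\geqslant1}\chi\big(C^{\sigma^h}\big)\,w\,q^{wh}.$$
This also holds for $C\simeq\PP^1$, where the series is $2G_2$. An orbit of size $d$ is fixed by $\sigma^h$ exactly when $d\mid h$. The orbits have size $N/m_i$ over $b_i$, size $\ell$ over $\infty$, and size $N$ over the rest of $\PP^1$, which has Euler characteristic $1-r$. We obtain
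$$\sF^S_{1,0}(\tau_0(W))=(1-r)N\,G_2(q^N)+\sum_{i=1}^r\frac N{m_i}\,G_2(q^{N/m_i}).$$
The operator $\sT$ sends this series to $(1-r)+r=1$. The right-hand side of \eqref{eq-HAE} is $2-2\cdot\frac{12}{24}=1$, as it should be.
\end{expl}

\begin{proof}[Proof of Theorem \ref{theo-main}(iii)]
The groups between $\Gamma_0(N)$ and $SL_2(\ZZ)$ are the $\Gamma_0(N')$ with $N'\mid N$, by \cite{Ne}. By Example \ref{expl-fiber}, $\sF_{1,0}(\tau_0(W))-G_2$ is an Eisenstein series of weight $2$ and level $N$. If it were invariant under $\Gamma_0(N')$, it would be an Eisenstein series of level $N'$. In the standard basis \cite[Section 4.6]{DS}, it involves $G_2(q)-NG_2(q^N)$ with coefficient $r-1\neq0$. For $N'<N$, the basis of level $N'$ is a subset of that of level $N$ which omits this element. Hence $N'=N$.
\end{proof}

\begin{expl}
Take multiplicities $(2,3)$, $k=1$ and $\mathsf t=0$. Then $N=6$, $\ell=1$, the curve $C$ has genus $1$, and $X$ is a bielliptic surface. The even monomials $\sfb_\eta$ are $\tau_0(f)$ and $\tau_0(\pt)$, and the odd ones do not contribute. In this basis,
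$$\br=\Big(u^{-2}\frac{\Theta_{E_8}}{\Delta^{1/2}},\ *\Big),\qquad
M=\begin{pmatrix}0&u^{-2}\\u^{-2}&*\end{pmatrix},\qquad
\bc=\begin{pmatrix}0\\u^2\,\sF^X_{2,1}(\tau_0(\pt))\end{pmatrix}.$$
The first entry of $\br$ is the count of Bryan and Leung \cite{BL}. By \cite[Section 5.3]{Bl}, we have
$$\sF^X_{2,1}(\tau_0(\pt))=E_4(q)+2E_4(q^2)+3E_4(q^3)-6E_4(q^6).$$
Proposition \ref{prop-gluing} now gives the formula for $\sF_{2,1}$ stated in the introduction.

For $\beta\cdot f=1$ and $\beta^2=1,3,5,7$, the genus $2$ invariants are thus $1$, $23$, $253$ and $1973$. The node polynomials of \cite{KP} give $1$, $23$, $254$ and $1997$. The differences $1$ and $23+1$ account for the reducible curves containing a reduced multiple fiber, of class $2f$ or $3f$.
\end{expl}

\end{document}
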